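\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\bS}{\mathbb S}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H^1}\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}\newcommand{\TT}{\mathcal T}
\newcommand{\ip}[1]{\langle #1\rangle}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Tan}{Tan}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The classification of $\Omega$-symmetric measures for continuous kernels}
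\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Omega$ be any continuous odd map of the unit circle to itself. We show that the Ahlfors $1$-regular $\Omega$-symmetric measures in the plane are exactly the multiples of length on $n$ concurrent equiangular lines, where $\Omega$ is invariant under rotation by $2\pi/n$. When $\Omega$ is a homeomorphism, we find all non-discrete $\Omega$-symmetric measures, with no regularity or growth assumption. It follows that, for every such continuous $\Omega$, the existence of principal values for the kernel $\Omega(z/|z|)/|z|$ implies rectifiability if the lower density is positive and the upper density is finite. For homeomorphisms, positive lower density is enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symmetric measures were introduced by Mattila \cite{Ma1} as the tangent measures that arise when the Cauchy integral has principal values. He classified the non-discrete ones in the plane, and Mattila and Preiss \cite{MP} treated the Riesz kernels in higher dimensions. Huovinen \cite{Hu} studied the kernels $z^k/|z|^{k+1}$ with $k$ odd, and some of their linear combinations. For $z^k/|z|^{k+1}$, Jaye and Merch\'an \cite{JM1} refined his classification and showed that the symmetric measures of linear growth are certain ``spikes''.

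These kernels are algebraic. The first result for a class of non-algebraic kernels is due to Villa \cite{Vi}. To state it, let $\bS\subset\C$ be the unit circle and let $\Omega:\bS\to\bS$ be odd and continuous. We put $\Omega(z)=\Omega(z/|z|)$ and $\Omega(0)=0$. All measures are non-zero positive Radon measures on $\C$, unless stated otherwise.

\begin{definition}
A measure $\mu$ is \emph{$\Omega$-symmetric} if
\[
\int_{B(x,r)}|z-x|\,\Omega(z-x)\,d\mu(z)=0\qquad\text{for all }x\in\spt\mu,\ r>0 .
\]
It is \emph{Ahlfors regular} with constant $C_0$ if $C_0^{-1}r\le\mu(B(x,r))\le C_0r$ for the same $x$ and $r$. It is an \emph{$n$-spike} if $\mu=c\sum_{j=0}^{n-1}\HH|_{p+e^{i\pi j/n}L}$ for some $c>0$, some point $p$ and some line $L$ through $0$. A $1$-spike is called \emph{flat}.
\end{definition}

Villa proved that Ahlfors regular $\Omega$-symmetric measures are flat if $\Omega$ is $C^2$ and bi-Lipschitz with constant close to $1$. Our main result removes all these conditions on $\Omega$.

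\begin{theorem}\label{t:main}
Let $\Omega:\bS\to\bS$ be odd and continuous. An Ahlfors regular measure is $\Omega$-symmetric if and only if it is an $n$-spike for some (necessarily odd) $n$ such that $\Omega(e^{2\pi i/n}z)=\Omega(z)$ for all $z$.

In particular, all Ahlfors regular $\Omega$-symmetric measures are flat if and only if $\Omega$ is invariant under no non-trivial rotation. This is the case whenever $\Omega$ has degree $\pm1$.
\end{theorem}

Villa also raised the problem of removing Ahlfors regularity from his theorem. We solve it for all homeomorphisms. The list is the one Mattila found for $\Omega(z)=z$.

\begin{theorem}\label{t:homeo}
Let $\Omega:\bS\to\bS$ be an odd homeomorphism. A measure $\mu$ whose support is not discrete is $\Omega$-symmetric if and only if it is one of the following:
\begin{enumerate}
\item a flat measure;
\item $\sum_{k\in\Z}c_k\HH|_{L+kv}$, where $L$ is a line, $v\ne0$ is normal to $L$, and $c_{k+2}=c_k>0$;
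\item a multiple of planar Lebesgue measure.
\end{enumerate}
\end{theorem}

Mattila and Preiss \cite[Remark 4.4(2)]{MP} asked for which kernels the symmetry of tangent measures leads to rectifiability. In the plane, every continuous odd kernel with values in the circle has this property.

\begin{corollary}\label{c:pv}
Let $\Omega:\bS\to\bS$ be odd and continuous. Suppose that at $\mu$-almost every $x$ we have $\liminf_{r\to0}\mu(B(x,r))/r>0$ and the finite limit
\[
\lim_{\eps\downarrow0}\int_{\eps<|z-x|<1}\frac{\Omega(z-x)}{|z-x|}\,d\mu(z)
\]
exists. Assume also that
\begin{itemize}
\item[(a)] $\limsup_{r\to0}\mu(B(x,r))/r<\infty$ almost everywhere, or
\item[(b)] $\Omega$ is a homeomorphism.
\end{itemize}
Then $\mu$ is carried by countably many rectifiable curves.
\end{corollary}

\begin{remark}
Some restriction on the values of $\Omega$ is needed in Theorem \ref{t:main}. For the kernel $\re z/|z|$, length on two horizontal lines is symmetric.
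\end{remark}

\begin{remark}
We do not remove Ahlfors regularity for general continuous $\Omega$, and we do not classify discrete symmetric measures. Nor do we remove the lower density hypothesis from Corollary \ref{c:pv}. This has been done for the Riesz kernels by Tolsa \cite{To} and for $z^k/|z|^{k+1}$ by Jaye and Merch\'an \cite{JM2}.
\end{remark}

\subsection{Outline}
Since $\Omega$ cannot be differentiated, we work in limits where it is constant. Section \ref{s:prep} treats supports made of finitely many arcs. Section \ref{s:dense} shows that $\mu$ is a spike as soon as such arcs are dense in its support. Section \ref{s:flat} produces flat blow-ups. Section \ref{s:spike} finds an arc near a flat blow-up of least density, which proves Theorem \ref{t:main}. Sections \ref{s:homeo} and \ref{s:pv} contain the proofs of Theorem \ref{t:homeo} and Corollary \ref{c:pv}.

Several ideas come from earlier work. The cancellation of a tangency by a mirror point is the principle behind the theorem of Agranovsky and Quinto \cite{AQ} on circular means; it is used for unions of rays in \cite{JM1}. The choice of a critical scale in Lemma \ref{l:beta} and Section \ref{s:pv} is Preiss's connectedness argument \cite{Pr}. The passage from principal values to symmetric tangent measures is Mattila's \cite{Ma1}.

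\section{Preliminaries}

\subsection{Notation}
We write $E=\spt\mu$, $\ip{z,w}=\re z\bar w$ and $\rho_x(z)=|z-x|$. Lebesgue measure on $\R$ is $\LL$. For $e\in\bS$ put $P_e(z)=\ip{z,e}$ and $P=P_1$. The images of $\mu$ under these maps are written $\rho_x\mu$ and $P_e\mu$. Further,
\[
\sigma_x^\pm=\rho_x\big(\mu|_{\{\pm\re(z-x)>0\}}\big),\qquad \mu_{x,s}(A)=\mu(x+sA)/s .
\]
When we rotate the plane, we rotate the argument of $\Omega$ with it. We pass to subsequences without comment.

\subsection{Preliminaries on the symmetry condition}
A complex measure on $[0,\infty)$ that vanishes on every $[0,r)$ is zero. So $\mu$ is $\Omega$-symmetric if and only if
\begin{equation}\label{e:sym}
\int\Omega(z-x)\,\phi(|z-x|)\,d\mu(z)=0
\end{equation}
for all $x\in E$ and all bounded Borel $\phi$ of bounded support. It suffices to test with $\phi\in C_c(0,\infty)$, so weak limits of $\Omega$-symmetric measures are $\Omega$-symmetric.

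\begin{lemma}\label{l:basic}
Let $\mu$ be $\Omega$-symmetric and $x\in E$. Let $I\subset(0,\infty)$ be an interval such that $A=E\cap\rho_x^{-1}(I)$ misses the vertical line through $x$.
\begin{itemize}
\item[(a)] If $\ip{\Omega(z-x),v}>0$ for all $z\in E\cap\partial B(x,r)$, for some fixed $v$ and $r>0$, then this set is empty.
\item[(b)] If all points of $A$ are seen from $x$ in directions close enough to $\pm1$, depending only on $\Omega$, then $\frac12\sigma_x^+\le\sigma_x^-\le2\sigma_x^+$ on $I$.
\item[(c)] If, for $\rho_x\mu$-almost every $r\in I$, the left and right halves of $\partial B(x,r)$ each contain at most one point of $E$, then $\sigma_x^+=\sigma_x^-$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the inequality persists on a thin annulus, which therefore has no mass. For (b), pair \eqref{e:sym} with $\Omega(1)=-\Omega(-1)$. In (c), call the two points $z_\pm(r)$. Then \eqref{e:sym} reads $\Omega(z_+-x)\sigma_x^+=-\Omega(z_--x)\sigma_x^-$, and we take total variations.
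\end{proof}

\subsection{Blow-ups}
Fix $C_0$. Let $\MM$ be the set of $\Omega$-symmetric measures that are Ahlfors regular with constant $C_0$ and have $0$ in their support. It is weakly compact, and weak convergence in $\MM$ implies local Hausdorff convergence of supports. Each $\mu\in\MM$ has no atoms and satisfies $\mu\gtrsim\HH|_E$, and $E$ is unbounded and has zero area. A \emph{blow-up of $\mu$ at $y$} is a limit of $\mu_{y_n,s_n}$ with $y_n\in E$, $y_n\to y$ and $s_n\to0$. Note that the base point may move.

\subsection{A $\beta$ number}
Put $\beta(\nu)=\min_L\int(1-|z|)_+\dist(z,L)\,d\nu(z)$, where $L$ ranges over lines through $0$. This is weakly continuous. Choose $\eps_0=\eps_0(C_0)>0$ so that $\beta\ge2\eps_0$ for every non-flat spike in $\MM$ centred at $0$.

\begin{lemma}\label{l:beta}
Let $\mu$ be any measure and $s_n<t_n$. Suppose that $\beta(\mu_{x_n,s_n})\ge\eps_0$ and $\beta(\mu_{x_n,t_n})\to0$. Then there are $s_n'\in[s_n,t_n]$ such that no limit of $\mu_{x_n,s'_n}$ is a spike in $\MM$.
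\end{lemma}

\begin{proof}
Let $s_n'\le t_n$ be the largest scale at which $\beta=\eps_0$. Suppose that a limit $\nu$ is a spike in $\MM$. As $\beta(\nu)=\eps_0$, we have $\beta(\nu_{0,\lambda})>0$ for all $\lambda\ge1$, so $t_n/s_n'\to\infty$. Hence $\beta(\nu_{0,\lambda})\le\eps_0$ for all $\lambda\ge1$. For a non-flat spike this fails when $\lambda$ is large.
\end{proof}

\section{Some preparatory lemmas}\label{s:prep}

In this section $\mu$ is $\Omega$-symmetric and has no atoms.

\begin{definition}
A point of $E$ is \emph{regular} if, near it, $\mu$ is a constant multiple of length on a line or a circle. It is a \emph{crossing} if, near it, $\mu$ is a sum of constant multiples of length on $n$ equiangular lines through it, with $n\ge3$ odd. The remaining points of $E$ form a closed set $W$.
\end{definition}

\subsection{Smooth arcs}
\begin{lemma}\label{l:smooth}
If, near $x\in E$, the set $E$ lies in a $C^\infty$ embedded curve, then $x$ is regular. No circle consists entirely of regular points, or of regular points and one further point.
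\end{lemma}

\begin{proof}
Let $\gamma$ parametrise the curve by length, with $\gamma(0)=x$ and $\gamma'(0)=1$. By Lemma \ref{l:basic}(c), $\sigma^+_y=\sigma^-_y$ on a fixed interval $(0,r_0)$ for all $y\in E$ near $x$. So an endpoint of a gap of $E$ in the curve would be isolated, hence an atom. Thus $E$ contains the curve near $x$.

Consecutive arcs with equal chords have equal mass. Dividing the curve into arcs with chord $r\to0$, we see that $\mu$ is a constant multiple of length. Therefore $|\gamma(u+v)-\gamma(u)|=|\gamma(u-v)-\gamma(u)|$. If $\kappa$ is the curvature, then
\[
|\gamma(u+v)-\gamma(u)|^2=v^2-\tfrac1{12}\kappa(u)^2v^4-\tfrac1{12}\kappa(u)\kappa'(u)v^5+O(v^6).
\]
So $\kappa\kappa'=0$ and $\kappa$ is constant.

On a regular circular arc, \eqref{e:sym} gives $\Omega(\gamma'(u+v/2))=\Omega(\gamma'(u-v/2))$ for small $v$. So $\Omega\circ\gamma'$ is locally constant. As $\Omega$ is odd, this cannot hold on a circle minus a point.
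\end{proof}

\begin{lemma}\label{l:jets}
Let $V$ be an open set with no regular points. If $F\in C^\infty(V)$ vanishes on $E\cap V$, then so do all derivatives of $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:smooth} and the implicit function theorem, $\nabla F=0$ on $E\cap V$. Now iterate.
\end{proof}

\subsection{Mirror points}
\begin{lemma}\label{l:mirror}
Let $x_0\neq y_0$ be regular points, lying on arcs $\Gamma$ and $\Gamma'$. Suppose that $y_0-x_0$ is normal to $\Gamma'$ at $y_0$ and that $x_0$ is not the centre of $\Gamma'$. Let $y_0^*$ be the reflection of $y_0$ in the tangent to $\Gamma$ at $x_0$. Then $y_0^*\in E$ and $\Omega(y_0^*-x_0)=-\Omega(y_0-x_0)$.
\end{lemma}

\begin{proof}
Parametrise $\Gamma$ by length as $x(u)$, with $x(0)=x_0$. Let $y(u)\in\Gamma'$ be the foot, near $y_0$, of the normal from $x(u)$. Put $\Phi(u,z)=|z-x(u)|-|y(u)-x(u)|$. On the circle $\Phi(0,z)=0$ we have $\partial_u\Phi(0,z)=\ip{x'(0),y_0-z}/|y_0-x_0|$, which vanishes only at $y_0$ and $y_0^*$.

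Suppose that the conclusion fails. Then there are a vector $v$, a neighbourhood $U$ of $\{y_0,y_0^*\}$ and an interval $J\ni0$ such that $\ip{\Omega(z-x(u)),v}\ge1$ for $z\in E\cap U$ and $u\in J$. Shrink $J$ so that $|\partial_u\Phi|\gtrsim1$ wherever $z\notin U$ and $|\Phi|$ is small. By \eqref{e:sym},
\[
\int_J\int_{\{|\Phi(u,z)|<\delta\}}\ip{\Omega(z-x(u)),v}\,d\mu(z)\,du=0 .
\]
The complement of $U$ contributes $O(\delta)$, by Fubini's theorem. The contribution of $U$ is $\gtrsim\sqrt\delta$, because the circles are tangent to $\Gamma'$. This is absurd for small $\delta$.
\end{proof}

\begin{lemma}\label{l:cone}
Let $\nu=\sum_{j=1}^Ng_j\HH|_{\R_+e_j}$ be $\Omega$-symmetric, with $g_j>0$ and distinct $e_j\in\bS$. Then $\nu$ is flat or $0$ is a crossing.
\end{lemma}

\begin{proof}
Take $x=e_j$ and consider the density of $\rho_x(\Omega(\cdot-x)\nu)$ near $r=1$. It vanishes identically. Away from $0$ the circle $\partial B(x,1)$ meets the rays transversally, and these points contribute continuously. Near $0$, the $k$-th ray contributes $(\Omega(-e_j)+o(1))g_k/|\ip{e_k,e_j}|$. It does so for $r<1$ if $\ip{e_k,e_j}>0$, and for $r>1$ if $\ip{e_k,e_j}<0$. A perpendicular ray would give an unbounded contribution as $r\downarrow1$. So no two rays are perpendicular, and
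\begin{equation}\label{e:sec}
\sum_k\frac{g_k}{\ip{e_k,e_j}}=0\qquad\text{for all }j .
\end{equation}
If no two rays make an acute angle, apply this with the smallest $g_j$. We get $N=2$, $e_2=-e_1$ and $g_1=g_2$.

Otherwise let $\alpha<\pi/2$ be the least angle between two rays. By Lemma \ref{l:mirror}, if two rays make an acute angle, the reflection of either in the other is again one of the rays. So the rays are equiangular and $\alpha=2\pi/N$.

For odd $n$ and $\zeta^n=1$ we have $1/\re\zeta=\sum_{m=0}^{n-1}(-1)^m\zeta^{2m+1}$. The exponents cover each residue modulo $n$ once. So the circulant matrix $(1/\ip{\zeta,\zeta'})$, indexed by the $n$-th roots of unity, is invertible. By \eqref{e:sec}, $N$ cannot be odd. Thus $N=2n$, and $n$ is odd since there are no right angles. The same matrix now annihilates the differences between the weights of opposite rays, so these differences vanish.
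\end{proof}

\subsection{Continuation of arcs}
From here to the end of Section \ref{s:spike}, $\mu$ is also Ahlfors regular.

\begin{lemma}\label{l:cont}
Let $y$ be an endpoint of an arc $\Gamma$ of regular points. If all blow-ups at $y$ are flat, then $y$ is regular.
\end{lemma}

\begin{proof}
Let $\Gamma$ have density $g$ and arrive at $y=0$ from the left, tangent to $\R$. Suppose that $z_n\in E\setminus\overline\Gamma$ tends to $0$, and let $w_n$ be a nearest point of $\overline\Gamma$. A limit of $\mu_{w_n,|z_n-w_n|}$ is flat and its support contains the negative half-axis. So the direction of $z_n-w_n$ tends to $\pm1$. As $w_n$ is a nearest point, $w_n=0$ for large $n$ and the direction tends to $1$. Thus $E\setminus\Gamma$ is tangent at $0$ to the positive half-axis.

Let $x\in\overline\Gamma$ be near $0$ and let $r_0$ be small. To the left of $x$, the set $E\cap B(x,r_0)$ lies in $\Gamma$. By Lemma \ref{l:basic}(b), $\sigma_x^+\le2\sigma_x^-\le3g\LL$ on $(0,r_0)$.

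We claim that $\rho_x$ is also injective on the part to the right of $x$. If not, there are $x_n\to0$ and $z_n\ne z_n'$ to the right of $x_n$ at a common distance $r_n\to0$. Then $|z_n-z_n'|=o(r_n)$ and the chord becomes vertical. A limit $\nu$ of $\mu_{z_n,|z_n-z_n'|}$ is then carried by the imaginary axis. But it satisfies $P\nu\le3g\LL$, a contradiction.

Lemma \ref{l:basic}(c) gives $\sigma_x^+=\sigma_x^-$ on $(0,r_0)$. So near $0$ the set $E$ is a curve, along which $\rho_x$ increases to the right of $x$. Given $z$ on this curve to the right of $0$, let $\tilde z$ be the point on the prolongation of $\Gamma$ whose arc from $0$ has length $g^{-1}\mu(\text{arc of $E$ from $0$ to }z)$. Then $|z-x|=|\tilde z-x|$ for all $x\in\Gamma$ near $0$. If $z\ne\tilde z$, their perpendicular bisector contains $\Gamma$, hence also $\tilde z$, which is absurd. So $z=\tilde z$.
\end{proof}

\begin{lemma}\label{l:vertex}
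Suppose that, near $p\in E$, the set $E\setminus\{p\}$ lies in finitely many disjoint smooth curves issuing from $p$. Then $p\notin W$. This applies in particular if, near $p$, the set $E$ lies in the zero set of a non-zero real-analytic function.
\end{lemma}

\begin{proof}
The last assertion is the local structure of analytic curves, given by Puiseux expansions. By Lemma \ref{l:smooth}, each curve either misses $E$ or is a straight or circular arc of constant density. Call these arcs branches.

Suppose that several branches have the same direction at $p$. Take $x_0$ near $p$ on an outermost one, and let $y_0$ be the nearest point on another. Lemma \ref{l:mirror} gives a point of $E$ beyond the outermost branch, at distance $o(|x_0-p|)$ from $x_0$. This is impossible. So the directions are distinct, and Lemma \ref{l:cone} applies to the limit of $\mu_{p,s}$. If that limit is flat, then $p$ is regular by Lemma \ref{l:cont}.

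Otherwise there are $2n\ge6$ branches $\Gamma_j$, at consecutive angles $\alpha=\pi/n$. Let $\kappa_j$ be their signed curvatures, oriented away from $p$. By Lemma \ref{l:mirror}, each point of $\Gamma_j$ near $p$ is equidistant from $\Gamma_{j-1}$ and $\Gamma_{j+1}$. At arc length $s$ from $p$, the distance to $\Gamma_{j\pm1}$ is
\[
s\sin\alpha\pm\tfrac12s^2(\kappa_{j\pm1}\cos^2\alpha-\kappa_j\cos\alpha)+O(s^3).
\]
Hence $2\kappa_j=(\kappa_{j-1}+\kappa_{j+1})\cos\alpha$. Taking $|\kappa_j|$ maximal shows that all $\kappa_j$ vanish. So $p$ is a crossing.
\end{proof}

\subsection{Spikes}
\begin{proposition}\label{p:spike}
If $W=\emptyset$, then $\mu$ is an $n$-spike with $n$ odd, and $\Omega$ is invariant under rotation by $2\pi/n$. Conversely, such a spike is $\Omega$-symmetric.
\end{proposition}

\begin{proof}
A curved regular arc cannot end at a crossing, and it cannot close up. So $E$ is a union of lines of constant density. There are finitely many, by Ahlfors regularity. By Lemma \ref{l:mirror}, the family is invariant under reflection in each of its members, so no two lines are parallel. If there are at least two, the barycentre of their intersection points is fixed by all the reflections. So the lines are concurrent, and we may write
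\[
\mu=\sum_{j\in\Z/n\Z}g_j\HH|_{\R e_j},\qquad e_j=e^{2\pi ij/n},\quad n\text{ odd}.
\]
For $0<\theta<\pi$ put
\[
F_j(\cos\theta)=g_j\,\frac{\Omega(ie_je^{i\theta})+\Omega(ie_je^{-i\theta})}{\sin\theta},
\]
and let $F_j=0$ outside $(-1,1)$. Each $F_j$ is odd. For $x=se_k$, the $j$-th line contributes $F_j(\frac sr\sin\frac{2\pi(j-k)}n)$ to the density of $\rho_x(\Omega(\cdot-x)\mu)$ at $r$. So $\mu$ is $\Omega$-symmetric if and only if
\[
\sum_{l\in\Z/n\Z}F_{k+l}\big(a\sin\tfrac{2\pi l}n\big)=0\qquad\text{for all $k$ and almost all }a\in\R .
\]
This holds if all $F_j$ are equal, which proves the converse.

For the direct statement put $G_m=\sum_je^{-2\pi ijm/n}F_j$. Then
\[
\sum_{l=1}^{(n-1)/2}\sin\tfrac{2\pi lm}n\;G_m\big(a\sin\tfrac{2\pi l}n\big)=0 .
\]
If $n\nmid m$, the coefficients are not all zero. The dilation factors are positive and distinct, and $G_m$ has compact support. Unless $G_m=0$, the term with the smallest factor among those present has larger support than all the others. So $G_m=0$, and all $F_j$ are equal.

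Letting $\theta\to0$ shows that the $g_j$ are equal. Let $c_l$ be the Fourier coefficients of $\Omega$. Then $c_l(ie_j)^l+c_{-l}(ie_j)^{-l}$ is independent of $j$. As $n$ is odd, this forces $c_l=0$ unless $n\mid l$.
\end{proof}

\section{Case when regular points are dense}\label{s:dense}

In this section we assume that regular points are dense in $E$, and we prove that $W=\emptyset$.

\begin{lemma}\label{l:tame}
If all blow-ups at all points of $E$ near $y\in E$ are spikes, then $y\notin W$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:beta} there are $a,\eps_1>0$ such that, for $x\in E\cap B(y,a)$ and $s<t<a$,
\[
\beta(\mu_{x,s})\ge\eps_0\quad\Longrightarrow\quad\beta(\mu_{x,t})\ge\eps_1 .
\]
Suppose that $w$ is near $y$ and has a non-flat blow-up. Recentring it, we find $x_n\to w$ and $s_n\to0$ with $\beta(\mu_{x_n,s_n})\ge\eps_0$. So $\beta(\mu_{w,t})\ge\eps_1$ for all $t<a$. If such points $w_n\ne y$ converged to $y$, a limit of $\mu_{y,|w_n-y|}$ would be a spike with two non-regular points.

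So, after decreasing $a$, all blow-ups at points of $E\cap B(y,a)\setminus\{y\}$ are flat. By Lemmas \ref{l:cont} and \ref{l:smooth}, every regular arc in this punctured disc extends to $\partial B(y,a)$. By Ahlfors regularity, only finitely many of these arcs meet $B(y,a/2)$. They are dense in $E$ there, so Lemma \ref{l:vertex} applies.
\end{proof}

The next lemma does not use the density of regular points.

\begin{lemma}\label{l:unif}
Let $\nu\in\MM$ and let $A\subset\bS$ be an arc. Suppose that $P_e\nu=c(e)\LL$ for almost every $e\in A$, with $c\in L^1(A)$. Then $\nu$ is a spike.
\end{lemma}

\begin{proof}
Shorten $A$ and rotate, so that $1$ is an interior point of $A$ and $P\nu=c\LL$. Write $z=t+ih$. Let $\Psi$ be a test function supported in the open double cone over $A$. In polar coordinates, $\widehat\Psi(z)=\int_A\psi_e(\ip{z,e})\,de$, where the $\psi_e$ form a bounded family of Schwartz functions of mean zero. So $\int\widehat\Psi\,d\nu=0$. That is, $\widehat\nu$ vanishes in the cone.

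Fix a Schwartz function $\varphi>0$ on $\R$ with $\widehat\varphi$ compactly supported. Let $m_k(t)$ be the density of $P(h^k\varphi(h)\nu)$. It is bounded, and by the above it has compact spectrum. So it agrees almost everywhere with an entire function, which we also call $m_k$.

By lower regularity and $P\nu=c\LL$, vertical lines meet $\spt\nu$ in a bounded number of points. For almost every $t$, the $m_k(t)$ are the moments of a positive measure $\nu_t$ on these points. The Hankel determinant $\det(m_{i+j}(t))_{0\le i,j\le k}$ is non-zero exactly when $\nu_t$ has more than $k$ atoms. Let $k\ge1$ be the least index for which it vanishes identically. Then $\nu_t$ has exactly $k$ atoms for almost every $t$.

Replace the last row of this determinant by $(1,h,\dots,h^k)$. The result is a non-zero real-analytic function of $(t,h)$ that vanishes at those atoms, hence on $\spt\nu$. Now apply Lemma \ref{l:vertex} and Proposition \ref{p:spike} to $\nu$.
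\end{proof}

\begin{lemma}\label{l:engine}
Let $x_0$ be regular, with tangent line $L$. Let $y\in E\setminus L$, and let $y^*$ be its reflection in $L$. Suppose that either $y^*\notin E$, or else $y^*\notin W$ and the arcs of $E$ through $y^*$ are transversal to $\partial B(x_0,|y-x_0|)$. Then $y\notin W$.
\end{lemma}

\begin{proof}
The hypothesis is open in $y$. By Lemma \ref{l:tame}, it suffices to show that each blow-up $\nu=\lim\mu_{y_n,\delta_n}$ at $y$ is a spike. Parametrise the arc through $x_0=x(0)$ by length as $x(u)$. Let $e(u)$ be the direction of $y-x(u)$; then $e'(0)\ne0$ because $y\notin L$. Put
\[
\Phi_n(u,z)=|z-x(u)|-|y_n-x(u)|,
\]
\[
f_{n,z}(u)=\frac{\Phi_n(u,z)}{|z-y_n|}=\Big\langle\frac{z-y_n}{|z-y_n|},\frac{z+y_n-2x(u)}{|z-x(u)|+|y_n-x(u)|}\Big\rangle .
\]
Only points $z$ in a thin annulus around $\partial B(x_0,|y-x_0|)$ matter below. Choose small disjoint discs $U\ni y$ and $U^*\ni y^*$, and then a small interval $J\ni0$, so that the following hold for $u\in J$ and large $n$.
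\begin{itemize}
\item[(i)] $\ip{\Omega(z-x(u)),\Omega(e(0))}\ge\frac12$ for $z\in U$.
\item[(ii)] In $U^*$, the measure $\mu$ is a finite, possibly empty, sum of multiples of length on arcs. These cross the circles $\Phi_n(u,\cdot)=0$ transversally, well inside $U^*$.
\item[(iii)] For $z\notin U^*$, the functions $f_{n,z}$ are bounded in $C^2(J)$, and $|f_{n,z}|+|f_{n,z}'|\gtrsim1$.
\end{itemize}
To check (iii) for $z$ near $y$, note that $f_{n,z}$ is close to $\ip{v,e(u)}$ for a unit vector $v$, and that $e,e'$ are independent. For other $z$, use the computation of $\partial_u\Phi$ in Lemma \ref{l:mirror}.

Fix $T>0$ and let $H_n(z)=\delta_n^{-1}\LL\{u\in J:|\Phi_n(u,z)|<2T\delta_n\}$. By (ii) and (iii), $\int_{\C\setminus U}H_n\,d\mu$ is bounded. By (i) and \eqref{e:sym}, the integral over $U$ is at most twice as large. So
\begin{equation}\label{e:H}
\sup_n\int H_n\,d\mu<\infty,\qquad\text{and hence}\qquad\int_JP_{e(u)}\nu\big((-2T,2T)\big)\,du<\infty .
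\end{equation}

Now take $\chi\in C_c(J)$ and $\psi\in C_c(-T,T)$ with $\int\psi=0$. Put
\[
K_n(z)=\delta_n^{-1}\int\chi(u)\,\Omega(z-x(u))\,\psi(\Phi_n(u,z)/\delta_n)\,du .
\]
Then $\int K_n\,d\mu=0$. The integral over $U^*$ tends to $0$: use $\Phi_n$ as a coordinate on each arc, together with $\int\psi=0$ and the continuity of $\Omega$.

Let $z\notin U^*$ and $\eps=\delta_n/|z-y_n|$. Use $f_{n,z}$ as a coordinate on the boundedly many intervals, of length $O(\eps)$, on which $|f_{n,z}|<T\eps$. In the same way we get $|K_n(z)|\le\eta(\eps)/|z-y_n|$, where $\eta(\eps)\to0$ as $\eps\to0$, uniformly in $n$ and $z$. If $K_n(z)\ne0$, then $H_n(z)\gtrsim1/|z-y_n|$, because $f_{n,z}$ is Lipschitz. Therefore $|K_n(z)|\lesssim\eta(\eps)H_n(z)$.

By \eqref{e:H}, the region outside $U^*\cup B(y_n,N\delta_n)$ contributes $o(1)$ as $N\to\infty$, uniformly in $n$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
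\[
\int\chi(u)\,\Omega(e(u))\int\psi\,d(P_{e(u)}\nu)\,du=0 .
\]
Since $\chi$, $\psi$ and $T$ are arbitrary, $P_{e(u)}\nu=c(u)\LL$ for almost every $u\in J$. By \eqref{e:H}, $c\in L^1(J)$. Lemma \ref{l:unif} finishes the proof.
\end{proof}

\begin{proposition}\label{p:dense}
If regular points are dense in $E$, then $W=\emptyset$.
\end{proposition}

\begin{proof}
We first exclude curved arcs. Suppose that an arc $\Gamma$ of the unit circle is regular and that $y\in W\setminus\{0\}$. The reflection of $y$ in the tangent at $\zeta\in\Gamma$ is $R_\zeta y=2\zeta-\zeta^2\bar y$. Comparing Fourier coefficients in $\zeta$ shows that this analytic curve lies in no circle or line. So if $R_{\zeta_0}y\notin W$, then $R_\zeta y\notin E$ for some nearby $\zeta$, contrary to Lemma \ref{l:engine}.

Hence $w=R_\zeta y\in W$ for all $\zeta\in\Gamma$. If $w\neq0$, then likewise $R_\omega w\in W$ for all $\omega\in\Gamma$. The derivative of $R_\zeta y$ with respect to $\arg\zeta$ is $2i(R_\zeta y-\zeta)$. So $(\zeta,\omega)\mapsto R_\omega R_\zeta y$ has rank two when $w,\zeta,\omega$ are not collinear. Then $W$ has positive area, which is false. Thus $W\subset\{0\}$. But then $\Gamma$ extends to a full regular circle, contrary to Lemma \ref{l:smooth}.

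So all regular arcs are segments. Let $L$ be the line of one of them, and let $y\in W\setminus L$. If $y^*\notin W$, the hypothesis of Lemma \ref{l:engine} holds for all but finitely many $x_0$ in the segment. So $y^*\in W$. Thus $W$ is invariant under the closed group $G$ generated by the reflections in all these lines.

If the lines form a locally finite family, then $W=\emptyset$ by Lemma \ref{l:vertex}. Otherwise $G$ is not discrete. Suppose that $W\ne\emptyset$. As $W$ has zero area, $G$ does not contain all translations. So its identity component $G_0$ consists either of the rotations about a point $p$, or of the translations in one direction. Since $G_0$ is normal in $G$, the regular segments are radial in the first case. In the second they are parallel or orthogonal to the orbits.

The set $W$ is a union of $G_0$-orbits. By Ahlfors regularity these are locally finite in number (away from $p$, in the first case). Each regular segment extends through crossings until it meets $W$. So the extended segments have length locally bounded below, and they too are locally finite in number (away from $p$). By Lemma \ref{l:vertex}, we must be in the first case, with $W=\{p\}$. Then the extended segments are full rays from $p$, and there are finitely many. Lemma \ref{l:vertex} gives $p\notin W$, a contradiction.
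\end{proof}

\section{Existence of flat blow-ups}\label{s:flat}

A \emph{class} is a non-empty closed set $\TT\subset\MM$ such that $\nu_{x,s}\in\TT$ whenever $\nu\in\TT$, $x\in\spt\nu$ and $s>0$. The first lemma describes the symmetry condition on very large circles.

\begin{lemma}\label{l:far}
Let $\mu_n\to\nu$ in $\MM$, $r_n\to\infty$ and $a_n>0$. Let $\Sigma_n$ be the image of $\mu_n$ under $z\mapsto(z/|z|,|z|-r_n)$. Suppose that $a_n\Sigma_n\to\Sigma$ weakly on $\bS\times\R$.
\begin{itemize}
\item[(a)] For $\xi\in\spt\nu$ and $\psi\in C_c(\R)$, we have $\int\Omega(\theta)\psi(t-\ip{\theta,\xi})\,d\Sigma(\theta,t)=0$.
\item[(b)] Suppose that $a_n=1$ and $\Sigma(\bS\times[-T,T])\lesssim T$ for $T\ge1$. Then $\Sigma$ is a finite sum of measures $\delta_{e_j}\otimes\sigma_j$, where $\sigma_j$ is a translate of $P_{e_j}\nu_j$. Here $\nu_j=\lim(\mu_n)_{z_n^j,1}$ and $e_j=\lim z_n^j/|z_n^j|$ for suitable $z^j_n\in\spt\mu_n$. Any sequence in $\spt\mu_n$ with $|z_n|-r_n$ bounded may be taken as $z_n^1$.
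\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply \eqref{e:sym} at points $\xi_n\to\xi$ of $\spt\mu_n$. For $z=(r_n+t)\theta$ with $t$ bounded, we have $|z-\xi_n|-r_n=t-\ip{\theta,\xi}+o(1)$ and $\Omega(z-\xi_n)=\Omega(\theta)+o(1)$.

(b) Consider $k$ sequences $z^j_n\in\spt\mu_n$ with $|z_n^j|-r_n$ bounded and with mutual distances tending to infinity. Lower regularity gives $\Sigma(\bS\times[-2T,2T])\ge kT/C_0$ for large $T$. So $k$ is bounded, and we take it maximal over all subsequences. Then, for each $T$, the points of $\spt\mu_n$ with $||z|-r_n|\le T$ stay at bounded distance from the $z_n^j$. At bounded distance from $z_n^j$ we have $|z|-|z_n^j|=\ip{z-z_n^j,e_j}+o(1)$.
\end{proof}

Given a class $\TT$ and $e\in\bS$, put
\[
m(e)=\inf\{m:\ P_e\nu\le m\LL\text{ for some }\nu\in\TT\}\in(0,\infty].
\]

\begin{lemma}\label{l:quant}
Suppose that $m(e)<\infty$, and that $\nu\in\TT$ satisfies $P_e\nu\le m(e)\LL$. Then $P_e\nu$ is $m(e)$ times Lebesgue measure on its support. If $A,A'\subset\spt\nu$ are at positive distance, the closures of $P_eA$ and $P_eA'$ meet in a null set. In particular, almost every fibre of $P_e$ contains at most one point of $\spt\nu$.
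\end{lemma}

\begin{proof}
Let $U$ be an $\eps$-neighbourhood of $A$, and let $f$ be the density of $P_e(\nu|_U)$. Let $t\in\overline{P_eA}$ be a Lebesgue point of $f$. Choose $z_n\in A$ and $s_n\to0$ with $P_ez_n-t=o(s_n)$. A limit $\nu'$ of $\nu_{z_n,s_n}$ satisfies $P_e\nu'\le f(t)\LL$. So $f(t)\ge m(e)$. Apply this to $A=\spt\nu$, and then to $A$ and $A'$ with disjoint neighbourhoods.
\end{proof}

\begin{proposition}\label{p:flat}
Every class contains a flat measure.
\end{proposition}

\begin{proof}
By compactness and Zorn's lemma, we may assume that $\TT$ is a minimal class. For $m>m(e)$, the members with $P_e\nu\le m\LL$ form a class. So all members satisfy $P_e\nu\le m(e)\LL$ when $m(e)<\infty$.

Suppose that no member is flat. Then no member has a regular point. Moreover no member gives mass to a line: blow up at a density point of the line and use Lemma \ref{l:smooth}. Fix $\mu\in\TT$.

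\emph{Step 1: $\rho_x(E)=[0,\infty)$ for all $x\in E$.} Otherwise, let $r$ be the right endpoint of a gap. The ratio $s^{-2}\rho_x\mu([r-s,r+s])$ tends to infinity as $s\to0$. Choose $s_n\to0$ at which it is at least half its supremum over $[s_n,1]$. Apply Lemma \ref{l:far} to $\mu_{x,s_n}$ with $r_n=r/s_n$, normalised so that $\bS\times[-1,1]$ has mass $1$. We get a non-zero $\Sigma$ supported in $\{t\ge0\}$.

For $\psi\in C_c^\infty$, the integral in Lemma \ref{l:far}(a) is a smooth function of $\xi$. By Lemma \ref{l:jets}, its derivatives vanish at $0$. So $\int\Omega(\theta)Q(\theta)\psi^{(k)}(t)\,d\Sigma=0$ for every homogeneous polynomial $Q$ on $\R^2$ of degree $k$. The $t$-marginal of $\Omega Q\Sigma$ is therefore a polynomial. It vanishes for $t<0$, so it is zero. As $Q$ is arbitrary, $\Omega\Sigma=0$, a contradiction.

\emph{Step 2: choice of a blow-up.} By Step 1 and lower regularity, $\rho_x\mu\gtrsim\LL$ on $(0,\infty)$. At $\LL$-almost every $r$, the rescalings of $\rho_x\mu$ about $r$ converge to a finite multiple of $\LL$. So for each $x\in E$ this happens at $r=|y-x|$ for a set of $y$ of positive $\mu$-measure. By Fubini's theorem, some $y\in E$ has this property for a set $X$ of $x$ with $\mu(X)>0$. Since $\mu$ gives no mass to lines, the directions of $y-x$, $x\in X$, form an uncountable set $D$. Fix a limit $\nu$ of $\mu_{y,s_n}$ with $s_n\to0$.

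Let $e\in D$. Apply Lemma \ref{l:far}(b) to $\mu_{x,s_n}$, for the corresponding $x$, with $z_n^1=(y-x)/s_n$. With Lemma \ref{l:quant}, it gives
\[
\sum_{j=1}^km(e_j)\mathbf 1_{T_j}=\text{const}\qquad\text{almost everywhere}.
\]
Here the $T_j$ are closed, $e_1=e$ and $T_1=\spt P_e\nu$. By Lemma \ref{l:quant} again, we can choose $t\in P_e(\spt\nu\cap\overline{B}(0,1))$ at which the identity holds and which is not in the closure of $P_e(\spt\nu\setminus B(0,2))$. Near $t$ only those $T_j$ that contain $t$ are present, so each of them contains a neighbourhood of $t$. Hence
\begin{equation}\label{e:tile}
P_e(\nu|_{B(0,2)})=m(e)\LL\quad\text{on some interval $I$ with rational endpoints.}
\end{equation}

\emph{Step 3: differentiation in $e$.} The same $I$ serves for uncountably many $e$. Let $e_0$ be one of these that is a limit of others. For $b\in C_c^\infty(I)$, the smooth function $e\mapsto\int_{B(0,2)}b'(\ip{z,e})\,d\nu$ vanishes at all these $e$, by \eqref{e:tile}. So its derivative vanishes at $e_0$. Almost every $t\in I$ is the projection of a unique point $(t+ih(t))e_0$ of $\spt\nu$, and we obtain $\int b''h\,dt=0$. Thus $h$ is affine, and $\nu$ gives mass to a line. This is a contradiction.
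\end{proof}

\section{The measure $\mu$ is a spike}\label{s:spike}

It remains to show that regular points are dense. The first lemma applies once $\Omega$ has dropped out of the symmetry condition.

\begin{lemma}\label{l:two}
Let $x_0\in E$ have a neighbourhood with no regular points. Let $I\subset(0,\infty)$ be an open interval. Suppose that the hypotheses of Lemma \ref{l:basic}(c) hold on $I$ for all $x\in E$ near $x_0$. Then $E\cap\rho_{x_0}^{-1}(I)$ lies in a circle or a line.
\end{lemma}

\begin{proof}
Take $x_0=0$, and let $\phi\in C_c^\infty(\{r^2:r\in I\})$. The smooth function
\[
F(x)=\int\sgn(\re z)\,\phi(|z-x|^2)\,d\mu(z)
\]
vanishes on $E$ near $0$, since $\sigma_x^+=\sigma_x^-$. By Lemma \ref{l:jets}, $\partial_{\bar x}^kF(0)=0$. That is, $\int\sgn(\re z)z^k\phi^{(k)}(|z|^2)\,d\mu=0$.

Let $\tau$ be the image of $\sigma_0^+=\sigma_0^-$ under $r\mapsto s=r^2$, and let $z_\pm(s)$ be the two points of $E$ on the circle $|z|^2=s$. The cases $k=1,2$ give constants $a,b,b'\in\C$ such that
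\[
(z_+-z_-)\,\tau=a\,ds,\qquad(z_+^2-z_-^2)\,\tau=(b+b's)\,ds .
\]
If $a=0$, the annulus has no mass. Otherwise, $\tau$-almost everywhere, $z_+-z_-$ is parallel to $a$ and $z_++z_-=(b+b's)/a$. So $\im(\bar az_+)=\im(\bar az_-)$ is an affine function of $s=|z_\pm|^2$. This is the equation of a circle or a line.
\end{proof}

Suppose, for a contradiction, that a bounded open set $O$ meets $E$ and contains no regular point. Let $\TT$ be the set of limits of $\mu_{y_n,s_n}$ with $y_n\in E\cap O$ and $s_n/\dist(y_n,\partial O)\to0$. It is a class. By Proposition \ref{p:flat} and compactness, it has a flat member of least density $c$. Rotate so that this member is $c\HH|_\R$.

If $m>m(1)$, the members with $P\nu\le m\LL$ form a class. It contains a flat measure, so $m\ge c$. Hence
\begin{equation}\label{e:min}
m(1)=c .
\end{equation}
Call a pair $(z,w)$ \emph{steep} if $|\im(z-w)|>\frac1{10}|\re(z-w)|$.

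\subsection{Rigidity at the least density}
\begin{lemma}\label{l:liouville}
Let $\nu\in\TT$ satisfy $P\nu=c\LL$. Suppose that every steep pair in $\spt\nu$ has $|z-w|\le1$. Then $\nu=c\HH|_\R$.
\end{lemma}

\begin{proof}
In this proof $\sigma_x^\pm$ refers to $\nu$.

\emph{Step 1: long chords are almost horizontal.} Let $\nu'$ be a limit of $\nu_{w_n,s_n}$ with $s_n\to\infty$. It lives on a Lipschitz graph, and $P\nu'=c\LL$. At a point where the graph has slope $\tan\alpha$, it has a flat blow-up of density $c\cos\alpha$. So $\alpha=0$ and the graph is $\R$. Therefore the slope of a chord of $\spt\nu$ tends uniformly to $0$ as its length tends to infinity.

\emph{Step 2: there is $R>1$ such that $\sigma_x^\pm\le\frac32c\LL$ on $(R,\infty)$ for all $x\in\spt\nu$.} We treat $\sigma^+$. Put
\[
D(x,r,s)=\frac1s\int\Big(1-\frac{|t-r|}s\Big)_+d\sigma_x^+(t).
\]
The support of $\nu$ projects onto $\R$ and lies at bounded distance from a $\frac1{10}$-Lipschitz graph. By Step 1, the right half of an annulus of bounded width and large radius about $x$ meets it in a set of bounded diameter. Near that set, $\rho_x-P$ is constant up to $o(1)$. So $D(x,r,s)\to c$ as $r\to\infty$, uniformly in $x$ and locally uniformly in $s>0$.

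If the claim fails, there are therefore $x_n$, $r_n\to\infty$ and $s_n\to0$ such that
\[
D(x_n,r_n,s_n)=\tfrac32c,\qquad D(x_n,r_n,s)\le\tfrac32c\quad\text{for }s_n\le s\le1 .
\]
Apply Lemma \ref{l:far} to $\nu_{x_n,s_n}\to\nu_0$, with radii $r_n/s_n$ and $a_n=1$. By Step 1 and Lemma \ref{l:basic}(b), the limit is $\Sigma=\delta_1\otimes\sigma^++\delta_{-1}\otimes\sigma^-$, and it has linear growth. Part (a) gives
\begin{equation}\label{e:reflect}
\int\psi(t-\re\xi)\,d\sigma^+(t)=\int\psi(t+\re\xi)\,d\sigma^-(t),\qquad\xi\in\spt\nu_0 .
\end{equation}
So $\sigma^+=\sigma^-$, and this measure is invariant under translation by $2\re\xi$. These numbers form a set of positive measure, since $P\nu_0\le c\LL$. Hence $\sigma^+=\frac32c\LL$. But by part (b), Lemma \ref{l:quant} and \eqref{e:min}, the density of $\sigma^+$ takes values in $c\Z$. This is a contradiction.

\emph{Step 3: one point on each half circle.} Fix $x\in\spt\nu$. Let $r>R$ be a Lebesgue point of the density $f_B$ of $\rho_x(\nu|_B)$, for every rational disc $B$ outside $\overline B(x,R)$ and to one side of $x$. If such a disc contains a point $y\in\spt\nu\cap\partial B(x,r)$, a limit of $\nu_{y,s}$ as $s\to0$ has a projection bounded by $f_B(r)\LL$. By Proposition \ref{p:flat} and the minimality of $c$, this gives $f_B(r)\ge c$. By Step 2, each half of the circle therefore contains at most one point of $\spt\nu$. So Lemma \ref{l:basic}(c) applies on $(R,\infty)$, for every $x$.

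\emph{Step 4: conclusion.} If regular points are dense in $\spt\nu$, then $\nu$ is a spike by Propositions \ref{p:dense} and \ref{p:spike}, and Step 1 finishes the proof. Otherwise, Lemma \ref{l:two} shows that outside some disc $\spt\nu$ lies in a line $\ell$. This line is horizontal, by Step 1.

Take $x\in\ell$ far to the left. Then $\sigma_x^-=c\LL$ on $(0,\infty)$. The same holds for $\sigma_x^+$, directly on $(0,R]$ and by Step 3 on $(R,\infty)$. So, to the right of $x$, the functions $|z-x|\ge\re(z-x)$ have the same locally finite distribution under $\nu$. They are therefore equal $\nu$-almost everywhere. Thus $\spt\nu\subset\ell$, and the lemma follows.
\end{proof}

\subsection{From one scale to all scales}
Let $\mu_n\to c\HH|_\R$ be rescalings of $\mu$ as in the definition of $\TT$. Put $E_n=\spt\mu_n\cap B(0,10)$.

\begin{lemma}\label{l:graph}
For large $n$ there is no steep pair in $E_n\cap B(0,1)$.
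\end{lemma}

\begin{proof}
Suppose that there is one for infinitely many $n$. The supremum $\eta_n$ of the lengths of steep pairs in $E_n$ tends to $0$. Put $w(y)=(|\re y|-1)_+$ and
\[
\lambda_n=\sup\{|z-y|-\eta_nw(y):\ (y,z)\text{ steep in }E_n\}>0 .
\]
Choose a steep pair $(y_n,z_n)$ for which this quantity is at least $\lambda_n/2$. Then $|\re y_n|<2$, and by symmetry we may assume that $\re y_n\ge0$. Let $\delta_n=\lambda_n+\eta_nw(y_n)\to0$, so that $\delta_n/2\le|z_n-y_n|\le\delta_n$.

Every steep pair $(y,z)$ in $E_n$ has $|z-y|\le\delta_n+\eta_n|y-y_n|$. So $\nu=\lim(\mu_n)_{y_n,\delta_n}\in\TT$ satisfies the condition on steep pairs in Lemma \ref{l:liouville}. Its support contains the non-real point $\lim(z_n-y_n)/\delta_n$. We reach a contradiction by proving that $P\nu=c\LL$.

Call $y\in E_n$ \emph{admissible} if $y=y_n$ or $|\re y|\le1$. A steep pair containing an admissible point has length at most $\delta_n$. For admissible $p_n$, write $\nu^p=\lim(\mu_n)_{p_n,\delta_n}$.

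\emph{Claim.} Let admissible points $p_n,x_n,q_n$ converge to distinct limits, with $\lim x_n$ between the other two. If $|p_n-x_n|-|q_n-x_n|=O(\delta_n)$, then $P\nu^p=P\nu^q$, and this is a positive multiple of $\LL$.

Indeed, an annulus about $x_n$ through $p_n$ of width $O(\delta_n)$ meets $E_n$ only within $O(\delta_n)$ of $p_n$ and $q_n$. So Lemma \ref{l:far}(a) gives \eqref{e:reflect} for $\xi\in\spt\nu^x$, where $\sigma^\pm$ are $P\nu^p$ and $P\nu^q$ up to translation and reflection. Both are then invariant under translation by $2\re\xi$. If these numbers generated a discrete group, $\spt\nu^x$ would lie in a discrete family of vertical lines. By Lemma \ref{l:smooth} it would contain the imaginary axis, contrary to the admissibility of $x_n$. This proves the claim.

Given $p_n\in E_n$ with $|\re p_n|\le1$, take $x_n\in E_n$ at distance about $1/4$ from it, towards the centre. Lemma \ref{l:basic}(a) provides $q_n$ on the same circle about $x_n$, on the opposite side. So $P\nu^p$ has full support. Hence the gaps of $P(E_n)$ that meet $[-0.99,0.99]$ have length $o(\delta_n)$. Consequently, the part of $E_n$ over this interval is connected by chains of admissible points with steps at most $\delta_n$.

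Now let $q_n\in E_n$ be any sequence with $\re q_n\in[-0.9,-0.1]$. The function $|y_n-x|-|q_n-x|$ changes sign along such a chain, so it is $O(\delta_n)$ at some admissible $x_n$. By the claim, $P\nu=c'\LL$ for some $c'>0$, and $P\nu^q=c'\LL$ for every such sequence. Thus the part of $E_n$ over $[t,t+\delta_n)$ has mass $(c'+o(1))\delta_n$, uniformly for $t\in[-0.8,-0.2]$. Summing over such intervals and using $\mu_n\to c\HH|_\R$, we get $c'=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix a large $n$. By Lemma \ref{l:graph}, the hypotheses of Lemma \ref{l:basic}(c) hold for $\mu_n$ on $(0,1/2)$, at all points of $E_n$ near $0$. There are no regular points in $B(0,1)$, by the choice of $O$. By Lemma \ref{l:two}, $E_n\cap B(0,1/2)\setminus\{0\}$ lies in a circle or a line. By Lemma \ref{l:smooth} its points are regular, a contradiction.

So regular points are dense in $E$, and Propositions \ref{p:dense} and \ref{p:spike} give the classification. Finally, an odd continuous $\Omega$ is invariant only under a finite group of rotations of odd order. That order divides the degree of $\Omega$.
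\end{proof}

\section{Case when $\Omega$ is a homeomorphism}\label{s:homeo}

We now prove Theorem \ref{t:homeo}. The listed measures are invariant under reflection in each point of their support, so they are $\Omega$-symmetric.

For the converse, let $\mu$ be any $\Omega$-symmetric measure. Since $\Omega$ maps half circles onto half circles, for each $v\in\bS$ there is $v'\in\bS$ such that
\[
\omega_v(\theta):=\ip{\Omega(\theta),v'}\quad\text{has the same sign as }\ip{\theta,v}.
\]
By \eqref{e:sym} we obtain:
\begin{equation}\label{e:half}
\text{if $x\in E$ and $\ip{z-x,v}\ge0$ on $E\cap B(x,r)$, then $\ip{z-x,v}=0$ there.}
\end{equation}

\begin{lemma}
If $\mu$ has an atom, then $E$ is discrete.
\end{lemma}

\begin{proof}
Suppose that $x_n\in E\setminus\{x\}$ tends to $x$, with the direction of $x_n-x$ tending to $\tau$. The circle about $x_n$ through $x$ carries mass at least $\mu(\{x\})$ away from $x$. So $x$ is not an atom.

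Let $y$ be an atom, $y^*$ its reflection in $\ell=x+\R\tau$, and $C_n$ the circle about $x_n$ through $y$. A point other than $y$ and $y^*$ lies on only finitely many $C_n$. Apply dominated convergence to $\int_{C_n}\Omega(z-x_n)\,d\mu=0$. We find that $y^*\ne y$, that $y^*\in C_n$ for large $n$, and that $\Omega(y^*-x)=-\Omega(y-x)$. By injectivity, $y-x\perp\tau$, and $x_n\in\ell$ for large $n$. As the sequence was arbitrary, $E$ lies in $\ell$ near $x$.

If some $x_n\in\ell$ near $x$ is isolated, it is an atom, and we get $x_n-x\perp\tau$. If it is not isolated, we get $y-x_n\perp\tau$. Both are absurd.
\end{proof}

From now on $\mu$ has no atoms. If $E=\C$, then \eqref{e:sym} holds at every point, for $\mu$ and for each smooth mollification $f$ of $\mu$. Differentiating $\int_\bS\Omega(\theta)f(x+r\theta)\,d\theta=0$ at $r=0$ gives $\int_\bS\omega_v(\theta)\ip{\nabla f(x),\theta}\,d\theta=0$ for all $v$. Taking $v$ in the direction of $\nabla f(x)$ shows that $\nabla f=0$. This is case (3). So assume that $E\ne\C$.

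\begin{lemma}\label{l:convex}
Each component $U$ of $\C\setminus E$ is convex.
\end{lemma}

\begin{proof}
This is the classical argument of Tietze and Nakajima. If $U$ is not convex, there are $a,b,c$ with $[a,b]\cup[b,c]\subset U$ and $[a,c]\not\subset U$. After prolonging the first two sides slightly, the interior of the triangle $abc$ meets $E$. Take $q$ very far beyond the side $[a,c]$, in the normal direction. Among the points of $E$ in the closed triangle, one farthest from $q$ is an interior point $x$ of the triangle. Near $x$ we have $\ip{z-x,q-x}>0$ for $z\in E\setminus\{x\}$. By \eqref{e:half}, $x$ is isolated, hence an atom.
\end{proof}

\begin{lemma}\label{l:edge}
There is $\eps>0$, depending only on $\Omega$, with the following property. If a component $U$ has interior angle greater than $\pi-\eps$ at $p\in\partial U$, then $p$ is a regular point on a straight segment.
\end{lemma}

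\begin{proof}
It suffices to show that $E=\partial U$ near $p$. Then \eqref{e:half}, applied to a supporting line, and Lemma \ref{l:smooth} finish the proof.

If this fails for a sequence $\eps\to0$, take a point of $E\setminus\partial U$ very close to $p$. Normalise by a similarity, so that this point is $i$ and its nearest point in $\overline U$ is $0$. In $B(0,100)$, the set $U$ is then the region below a graph of slope $o(1)$. The rotated kernels converge uniformly along a subsequence, so the constants below are uniform.

For $x\in\partial U\cap B(0,10)$ we have $\omega_i(z-x)\ge-o(1)$ on $E\cap B(0,100)$. Apply \eqref{e:sym} to any annulus or disc about $x$ of radius at most $10$. All but a fraction $o(1)$ of its mass lies in directions close to $\pm1$. By \eqref{e:sym} again, each of the two sides carries a fraction $\frac12+o(1)$.

Let $M=\mu(B(0,4))$. All but $o(M)$ of this mass lies within $1/100$ of $\R$. So $\mu(B(t,1/10))\gtrsim M$ for some $t\in[-4,4]$. If $|t|>1/2$, take $x\in\partial U$ with $\re x=t/2$, and the annulus about $x$ with radii $|t|/2\pm1/5$. Its side opposite to $t$ puts mass $\gtrsim M$ in $B(0,1)$. So in either case $\mu(B(0,1))\gtrsim M$. It follows that
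\[
\int_{B(i,2)}\omega_i(z-i)\,d\mu(z)\le-c_1M+o(M)<0
\]
with $c_1>0$. This contradicts \eqref{e:sym} at the point $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:homeo}]
By the last two lemmas, each component of $\C\setminus E$ is a convex polygon, possibly unbounded, with finitely many corners. Its open edges consist of regular points. So on the other side of each edge there is a single other component.

No corner is acute. Indeed, take $x_0$ on one edge, and let $y_0$ be its foot on the other. Lemma \ref{l:mirror} and injectivity would give $y_0^*-x_0=x_0-y_0$, which is false.

Suppose that $p$ is a corner. It is not regular, so it is a corner of every component whose boundary contains it. Going around $p$ from component to component, we return after three or four steps. So near $p$ the set $E$ consists of three or four segments issuing from $p$. This contradicts Lemma \ref{l:cone}.

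Hence all components are half-planes or strips, bounded by regular lines. If $E$ is a single line, we are in case (1). Otherwise some component is a strip. By Lemma \ref{l:mirror}, the components adjacent to it are strips of the same width. So $E$ is a family of equidistant lines, with constant densities $c_k$. Apply \eqref{e:sym} at a point of the $k$-th line, with a radius slightly larger than the width. It gives $c_{k-1}=c_{k+1}$.
\end{proof}

\section{An application to singular integrals}\label{s:pv}

Let $\Tan(\mu,x)$ be the set of non-zero weak limits of $c_n\mu(x+s_n\,\cdot)$ with $c_n>0$ and $s_n\to0$. We use three known facts.
\begin{itemize}
\item[(T1)] For $\mu$-almost every $x$, if $\nu\in\Tan(\mu,x)$ and $y\in\spt\nu$, then $\nu(y+\cdot)\in\Tan(\mu,x)$ and $\Tan(\nu,y)\subset\Tan(\mu,x)$ \cite[Theorem 14.16]{Ma2}.
\item[(T2)] If the lower density is positive and the upper density finite almost everywhere, then for almost every $x$ the tangent measures are the multiples of the limits of $\mu_{x,s}$ as $s\to0$. These limits contain $0$ in their support and are Ahlfors regular, with a constant depending only on $x$ \cite[Remark 14.4, Lemma 14.7]{Ma2}.
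\item[(T3)] If the lower density is positive and all tangent measures are flat at almost every point, then $\mu$ is carried by countably many rectifiable curves \cite[Theorem 4.19]{Ma1}. For finite upper density see also \cite[Theorem 16.7]{Ma2}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{c:pv}]
Let $x$ be a typical point and $\nu=\lim c_n\mu(x+s_n\,\cdot)$. Since the lower density is positive, $c_ns_n$ is bounded. By the Cauchy criterion for the principal value, for almost all $a<b$,
\[
\int_{a<|z|<b}\frac{\Omega(z)}{|z|}\,d\nu=\lim_n c_ns_n\int_{as_n<|z-x|<bs_n}\frac{\Omega(z-x)}{|z-x|}\,d\mu=0 .
\]
So $\nu$ satisfies \eqref{e:sym} at $0$. By (T1), it is $\Omega$-symmetric.

\emph{Case} (a). By (T2) and Theorem \ref{t:main}, all limits of $\mu_{x,s}$ are spikes in a fixed $\MM$. By (T1), one of them is flat. If another were not flat, we could find $s_n<t_n\to0$ as in Lemma \ref{l:beta}, with $x_n=x$. That lemma would give a limit that is not a spike. So all tangent measures are flat, and (T3) applies.

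\emph{Case} (b). Put $F(r)=\int(r-|z-x|)_+\,d\mu(z)$ and $D(r)=F(2r)/F(r)\ge2$. Define $F_\nu$ and $D_\nu$ likewise for a tangent measure $\nu$, with centre $0$. Then $D_\nu\equiv2$ for $\nu=\delta_0$, and $D_\nu\equiv4$ for a flat measure through $0$. The inequality $D(r)\le2+\eps$ implies that
\begin{equation}\label{e:conc}
\mu\big(B(x,\tfrac32r)\setminus B(x,\eta r)\big)\le\tfrac\eps\eta\,\mu(B(x,r))\qquad(0<\eta<\tfrac12).
\end{equation}
For small $\eps$, two nearby points cannot both satisfy this at all small scales. So the points at which $D(r)\to2$ form a countable set, and we may assume that $x$ is not one of them.

We make two observations about $\nu\in\Tan(\mu,x)$.
\begin{itemize}
\item[(A)] If $F_\nu(\lambda)=o(\lambda^3)$ as $\lambda\to\infty$, then $\nu$ is discrete, or flat and through $0$. This follows from Theorem \ref{t:homeo} and from \eqref{e:sym} at $0$.
\item[(B)] If $D_\nu\le2+\eps$ on $[1,\infty)$, with $\eps$ small, then $\nu$ is a multiple of $\delta_0$. Indeed, let $w\in\spt\nu$ with $|w|$ large. By \eqref{e:conc}, a thin annulus about $w$ through $0$ has almost all its mass near $0$, contrary to \eqref{e:sym}. So $\spt\nu$ is bounded. By Lemma \ref{l:basic}(a) at an endpoint of a diameter, it is a single point. By \eqref{e:sym} at $0$, this point is $0$.
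\end{itemize}

Suppose that some tangent measure has $D_\nu\equiv d$, while $\limsup_{r\to0}D(r)>d'>d$. Below each scale of the sequence that defines $\nu$, take the largest scale at which $D=d'$. These scales produce a tangent measure $\nu'$ with
\[
D_{\nu'}(1)=d',\qquad D_{\nu'}\le d'\ \text{ on }[1,\infty).
\]
For $d=2$ and $d'$ close to $2$, this contradicts (B). So $\delta_0\notin\Tan(\mu,x)$, and by (T1) no tangent measure is discrete.

Since the lower density is positive, $F(r)/r^{5/2}\to\infty$ as $r\to0$. Scales $s$ at which this ratio attains its maximum over $[s,1]$ produce a tangent measure with $F_\nu(\lambda)\lesssim\lambda^{5/2}$ for $\lambda\ge1$. By (A), it is flat. Now use the previous paragraph with $d=4$ and $4<d'<8$. By (A), $\nu'$ would be flat, contrary to $D_{\nu'}(1)=d'$. So $\limsup_{r\to0}D(r)\le4$. Every tangent measure therefore has $F_\nu(\lambda)=O(\lambda^2)$, and is flat by (A). We conclude with (T3).
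\end{proof}

\end{document}
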